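\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[parfill]{parskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*),topsep=0pt,itemsep=0pt}
\DeclareMathOperator*{\argmax}{arg\,max}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Z}{\mathcal Z}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title[Aggregating Gale--Shapley]{Aggregating Gale--Shapley: A Distribution-Free Law of Large Numbers and the Emergence of Money Burning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the aggregate implications of Gale--Shapley stability in a one-to-one market with finitely many types, separable tastes, and pair-specific shocks.
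The shocks may follow any distribution with atomless marginals, may be correlated across partners, and may vary with the market size $N$.
With high probability, every stable matching solves one deterministic system of demand equations, with an error of order $\sqrt N\log^{3/2}N$ that is uniform over these distributions.
The system has a unique solution, and stable payoffs are bracketed by its solutions for two slightly perturbed populations.
When the shocks are independent and bounded above and tastes have full support, stable matchings converge to an equilibrium with one-sided money burning, in which agents burn match quality.
For suitably scaled shocks, the limit is exactly the equilibrium of Galichon, Hsieh and Jacquet (2026).
The proofs rest on a quasi-polynomial bound on the expected number of stable matchings.
\end{abstract}

\maketitle

{\footnotesize\textbf{JEL Classification}: C78, C35, D47}

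\section{Introduction}

Matching without transfers is described at two levels.
At the individual level, the accepted solution concept is the stability notion of Gale and Shapley (1962).
At the level of observable types, where data are recorded, there are competing models.
Dagsvik (2000) and Menzel (2015) obtain a multiplicative matching function from stability when each pair draws independent shocks with Gumbel-type tails.
Galichon, Hsieh and Jacquet (2026), henceforth GHJ, postulate that waiting lines clear the market, and obtain a Leontief matching function.
The two predictions disagree even on what matching data can reveal: the first depends only on the sum of the partners' utilities, and the second on each utility separately.

What, then, does stability itself imply for aggregates?
We answer this question without choosing a distribution for the shocks.
In every stable matching, each side behaves in the aggregate as if its members chose independently among Poisson offers, made by those on the other side who would accept them.
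The approximation holds with the same error bound whether acceptable partners are rare or abundant, and whether the two partners' shocks are aligned, independent, or opposed.
Money burning is one of the forms that this law takes.

An example shows how.
Suppose that there are $N$ agents, with twice as many passengers as taxis and one type on each side.
Systematic utilities are zero, and each agent has independent standard Gumbel tastes for matching and for staying out.
Each member of each pair also bears an independent lognormal mismatch cost, multiplied by $\log N$.
Nobody can pay or wait.
Our results show that, as $N$ grows, every stable matching employs half of the taxis.
Almost all matched taxis bear a negligible cost, and almost all matched passengers bear a cost close to $\log 3$.
This is precisely the time that passengers would wait in the GHJ equilibrium.

We proceed in three steps.
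First, we define an aggregate equilibrium with Poisson offers and show that it exists and is unique (Theorem \ref{thm:unique}).

Second, we prove our main result: every stable matching satisfies the equilibrium conditions up to about $\sqrt N$ agents (Theorem \ref{thm:main}).
We deduce explicit bounds on the distance between stable matchings and the equilibrium (Theorem \ref{thm:distance}).
The key input is that a market with $K$ pairs of types has at most $\exp(O(K\log^3N))$ stable matchings in expectation, whatever the distributions (Theorem \ref{thm:count}).

Third, we specialize to independent shocks that are bounded above, and prove convergence to a unique equilibrium with one-sided money burning (Theorem \ref{thm:burn}).
Every equilibrium of the GHJ random utility model arises in this way.
One-sided burning, and a common amount burnt within each segment, are thus consequences of classical stability.

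\subsection*{Related literature.}

Our work draws on three lines of research.
The first studies \emph{large-market limits of stable matchings}.
Menzel (2015) proves convergence under Gumbel-type tails, and P\k{e}ski (2017) treats roommates in the same random utility model.
Ashlagi, Braverman and Zhao (2023) describe welfare in logit markets without outside options.
Schwartz and Song (2021) obtain concentration when one side's preferences are nearly identical.
Lee (2017) and Echenique, Root and Sandomirskiy (2024) show that most agents obtain nearly their best idiosyncratic payoff when systematic preferences are vertical or aligned.
These papers restrict the shocks or the systematic preferences, although several allow a continuum of characteristics, which we do not.
We know of no earlier aggregation theorem that is uniform over the shock distributions.
The one-sidedness in Theorem \ref{thm:burn} is a segment-by-segment counterpart of the short-side advantage of Ashlagi, Kanoria and Leshno (2017).

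The second line builds \emph{aggregate models} directly.
Our separable tastes are those of Choo and Siow (2006) and Galichon and Salani\'e (2022).
Galichon, Kominers and Weber (2019) obtain money burning as a limit of imperfectly transferable utility.
Azevedo and Leshno (2016) describe stability by cutoffs when capacities are large.
For small capacities, Arnosti (2022) proposes a model with Poisson demand, proves that its solution is unique, and supports its accuracy by simulations.
Our equilibrium is a two-sided version of his, and Theorem \ref{thm:unique} adapts his argument.
Such equations are known to be exact in symmetric markets of bounded average degree (see Aguiar and Hong 2026 and the references there).
We need no bound on degrees, which matters because our money-burning limit arises in dense markets.

The third line \emph{counts stable matchings}.
We use the integral formula of Knuth (1976), as developed by Pittel (1989), and the rotations of Irving and Leather (1986).
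The idea of combining a bound on the expected number of stable matchings with a large deviation estimate appears in Ashlagi, Braverman and Zhao (2023), whose count is subexponential and specific to logit preferences.
Without a restriction such as ours on types, the count can be exponential (Hoffman, Levy and Mossel 2023).

\medskip

Section \ref{sec:model} presents the finite market and its aggregate counterpart.
Section \ref{sec:general} treats arbitrary shocks, and section \ref{sec:bounded} bounded shocks.
Section \ref{sec:conclusion} returns to the econometric question.
All proofs are in the appendices.

\section{The Finite Market and its Aggregate Counterpart}
\label{sec:model}

\subsection{The Finite Market}

There are $n_x\ge1$ passengers of each type $x\in\X$ and $m_y\ge1$ taxis of each type $y\in\Y$.
Let $N$ be the total number of agents, and $K=|\X||\Y|$ the number of segments $xy$.
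If passenger $i$ of type $x_i=x$ matches with taxi $j$ of type $y_j=y$, they respectively obtain
\[
\alpha_{xy}+\varepsilon_{iy}+a_{ij}
\qquad\text{and}\qquad
\gamma_{xy}+\eta_{xj}+b_{ij}.
\]
Staying out gives them $\varepsilon_{i0}$ and $\eta_{0j}$.
The \emph{tastes} $\varepsilon_i\sim\mathbf P_x$ and $\eta_j\sim\mathbf Q_y$ and the \emph{shocks} $(a_{ij},b_{ij})\sim R_{xy}$ are mutually independent random vectors.

\begin{assumption}\label{ass:atomless}
Both marginals of each $R_{xy}$ are atomless.
\end{assumption}

This assumption, which we maintain throughout, rules out ties.
The taste distributions are arbitrary and may be degenerate.

Call $z=(x,y,a,b)$ the \emph{characteristics} of a pair.
Let $\Z$ be the set of all characteristics, and let $\Z_x$ and $\Z_{xy}$ be the subsets with the indicated types.
Let $R$ be the measure on $\Z$ equal to $R_{xy}$ on $\Z_{xy}$, so that $R(\Z)=K$.
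A \emph{rectangle} is a subset of some $\Z_{xy}$ obtained by restricting $a$ and $b$ to intervals.
Utilities net of the outside option are
\begin{align*}
U_i(z)&=A_{iy}+a, & A_{iy}&=\alpha_{xy}+\varepsilon_{iy}-\varepsilon_{i0},\\
V_j(z)&=B_{xj}+b, & B_{xj}&=\gamma_{xy}+\eta_{xj}-\eta_{0j}.
\end{align*}
Given a one-to-one matching $M$, let $u_i$ and $v_j$ be the net payoffs, equal to zero for unmatched agents.
The matching is \emph{stable} if these payoffs are nonnegative and no pair $ij$ has characteristics $z$ with $U_i(z)>u_i$ and $V_j(z)>v_j$.
Stable matchings exist by Gale and Shapley (1962).

We summarize $M$ by three objects.
The measure $\mu^M$ on $\Z$ counts matched pairs by their characteristics, and we write $\mu^M_{xy}=\mu^M(\Z_{xy})$.
The \emph{acceptance functions}
\[
F^M(z)=\#\{i:x_i=x,\ U_i(z)>u_i\},\qquad
G^M(z)=\#\{j:y_j=y,\ V_j(z)>v_j\}
\]
count the agents who would leave their situation for a match with characteristics $z$.
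Within a segment, $F^M$ is a nondecreasing function of $a$, and $G^M$ of $b$.
With degenerate tastes they are, up to shift and scale, the distribution functions of payoffs.

\subsection{Definition of Equilibrium}

Let $G$ be a bounded nonnegative measurable function on $\Z$.
Imagine that passenger $i$ of type $x$ receives a Poisson process of offers on $\Z_x$ with intensity $G\,dR$, and takes the best one if it beats staying out.
The expected number of offers worth more than $u$ is
\[
\Lambda_i^G(u)=\int_{\Z_x}\one\{U_i(z)>u\}\,G(z)\,dR(z).
\]
The expected number of type-$x$ passengers who would then accept a further offer $z\in\Z_x$ is
\begin{equation}\label{eq:Phi}
\Phi(G)(z)=n_x\,\E\Big[\one\{U_i(z)>0\}\exp\big(-\Lambda_i^G(U_i(z))\big)\Big],
\end{equation}
where the expectation is over $\varepsilon_i$.
Define $\Psi(F)$ symmetrically for taxis that receive offers with intensity $F\,dR$.

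\begin{definition}
An \emph{aggregate equilibrium} is a triple $(\mu,F,G)$ such that:
\begin{enumerate}
\item \textbf{Consistent Offers:} $F=\Phi(G)$ and $G=\Psi(F)$.
\item \textbf{Mutual Acceptance:} $d\mu=FG\,dR$.
\end{enumerate}
\end{definition}

\subsection{Existence and Uniqueness}

The definition makes sense for real-valued populations, and the next result covers them.

\begin{theorem}\label{thm:unique}
There is a unique aggregate equilibrium $(\mu^*,F^*,G^*)$.
\end{theorem}

\section{Stable Matching in the Aggregate: the Case of Arbitrary Shocks}
\label{sec:general}

\subsection{The Aggregation Theorem}

We write $\|\cdot\|$ for the supremum norm on $\Z$.

\begin{theorem}\label{thm:main}
There is a universal constant $C_0$ with the following property.
Suppose that $K\log^3N\le N$, and let
\[
\Delta=C_0\sqrt{KN}\,\log^{3/2}N.
\]
With probability at least $1-N^{-2}$, every stable matching $M$ satisfies:
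\begin{enumerate}
\item $\|F^M-\Phi(G^M)\|\le\Delta$ and $\|G^M-\Psi(F^M)\|\le\Delta$;
\item $\big|\mu^M(\Gamma)-\int_\Gamma F^MG^M\,dR\big|\le\Delta$ for every rectangle $\Gamma$.
\end{enumerate}
\end{theorem}

The bound involves none of $\alpha$, $\gamma$, $\mathbf P_x$, $\mathbf Q_y$ and $R_{xy}$.
These primitives may therefore be scaled with $N$ in any way, and the number of types may grow.

\subsection{Distance to the Equilibrium}

An approximate solution need not be near the exact one.
In a balanced market with uniformly random preferences, the two extreme stable matchings give passengers average ranks of order $\log N$ and $N/\log N$ (Pittel 1989).
The next theorem shows that such indeterminacy is always controlled by the sensitivity of the equilibrium to the populations.

For $\delta\in(0,1]$, let $(F^+,G^+)$ be the equilibrium acceptance functions when every $n_x$ is multiplied by $1+\delta$.
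Let $(F^-,G^-)$ be those obtained when every $m_y$ is multiplied by $1+\delta$ instead.
Set $r=K\Delta(5+\log N)$.

\begin{theorem}\label{thm:distance}
On the event of Theorem \ref{thm:main}, the following hold for every stable matching $M$ and every $\delta\in(0,1]$.
\begin{enumerate}
\item The number of unmatched agents of each type is within $6r$ of its value under $\mu^*$.
\item $F^--6r/\delta\le F^M\le F^++6r/\delta$ and $G^+-6r/\delta\le G^M\le G^-+6r/\delta$.
\item Let $W=6r/\delta+\max\{\|F^+-F^-\|,\|G^--G^+\|\}$. For every rectangle $\Gamma$,
\[
|\mu^M(\Gamma)-\mu^*(\Gamma)|\le 3r+4KW\big(1+\log^+(N/W)\big).
\]
\end{enumerate}
\end{theorem}

For fixed $K$, the error $6r/\delta$ is $o(N)$ as soon as $\delta\gg N^{-1/2}\log^{5/2}N$.
If some perturbation of this size moves the acceptance functions by $o(N)$, then all stable matchings agree with $\mu^*$ up to $o(N)$.
Part (i) needs no such condition, and its rate in $N$ is optimal up to logarithms.
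Indeed, if taxis are abundant and accept everyone, and each passenger wants to ride with probability $1/2$, then the number of matches is binomial.

\subsection{The Number of Stable Matchings}

The obstacle to Theorem \ref{thm:main} is that an agent's options depend on that agent's own shocks, through rejection chains that can be very long.
We avoid following these chains by means of a count.

\begin{theorem}\label{thm:count}
The expected number of stable matchings is at most $\exp(CK\log^3N)$, where $C$ is a universal constant.
\end{theorem}

A stable matching is determined by one pair from each of its exposed rotations.
Because taxis of the same type are exchangeable in the eyes of passengers, there are typically only $O(K\log^2N)$ such rotations, and the count follows.
The bound remains valid after an exponential tilting of the shock distribution.
If some stable matching were likely to violate the equilibrium conditions, then a suitably tilted market would have too many stable matchings.
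This is how we prove Theorem \ref{thm:main}.

\section{Stable Matching in the Aggregate: the Case of Bounded Shocks}
\label{sec:bounded}

\subsection{Independent Shocks}

Suppose now that the two shocks of a pair are independent.
We can then write
\begin{equation}\label{eq:indep}
a_{ij}=-\sigma\,c^\alpha_{xy}(\xi_{ij}),\qquad
b_{ij}=-\sigma\,c^\gamma_{xy}(\zeta_{ij}),
\end{equation}
where $\xi_{ij}$ and $\zeta_{ij}$ are independent and uniform on $(0,1)$, the functions $c^\alpha_{xy}$ and $c^\gamma_{xy}$ are strictly increasing, and $\sigma>0$ is a scale.
We call $-a_{ij}$ and $-b_{ij}$ the \emph{losses}, and we extend each function $c$ by $c(t)=+\infty$ for $t\ge1$.

Given acceptance functions $F$ and $G$, define
\begin{equation}\label{eq:theta}
1/\theta^\alpha_{xy}=\int_{\Z_{xy}}G\,dR,\qquad
1/\theta^\gamma_{xy}=\int_{\Z_{xy}}F\,dR.
\end{equation}
The values of $\xi$ offered to a type-$x$ passenger by type $y$ form a Poisson process of rate $1/\theta^\alpha_{xy}$ on $(0,1)$.
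The best of these offers therefore carries the loss
\begin{equation}\label{eq:loss}
\sigma\,c^\alpha_{xy}(\theta^\alpha_{xy}E_y),
\end{equation}
where the $E_y$ are independent standard exponential variables.
Thus $\theta^\alpha$ acts on passengers like a price, and $\theta^\gamma$ acts likewise on taxis.
In equilibrium, both sides demand $\mu_{xy}$ matches in segment $xy$, and mutual acceptance reads
\begin{equation}\label{eq:product}
\mu_{xy}=\frac{1}{\theta^\alpha_{xy}\,\theta^\gamma_{xy}}.
\end{equation}

\begin{example}\label{ex:exp}
The following informal computation is not used later.
Take exponential shocks, $c(t)=\log(t\sqrt N)$, and neglect the event that a type makes no offer.
Suppose that $\sigma\le1$ and that $\varepsilon_{i0}$ and the $\varepsilon_{iy}-\sigma\log E_y$ are independent standard Gumbel variables, and likewise for taxis.
Then $\mu_{xy}=\mu_{x0}e^{\alpha_{xy}}(\theta^\alpha_{xy}\sqrt N)^{-\sigma}=\mu_{0y}e^{\gamma_{xy}}(\theta^\gamma_{xy}\sqrt N)^{-\sigma}$, where $\mu_{x0}$ and $\mu_{0y}$ count unmatched agents.
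With all masses divided by $N$, equation \eqref{eq:product} gives
\[
\mu_{xy}^{2-\sigma}=\mu_{x0}\,\mu_{0y}\,e^{\alpha_{xy}+\gamma_{xy}}.
\]
This is the Dagsvik--Menzel matching function for $\sigma=1$, and tends to that of Choo and Siow as $\sigma\to0$.
\end{example}

\subsection{The Money-Burning Limit}

When $\mu_{xy}$ is of order $N$, equation \eqref{eq:product} forces one of the two prices to be $O(N^{-1/2})$.
If shocks are bounded above, the side facing that price loses almost nothing, and the whole adjustment falls on the other side.

\begin{assumption}\label{ass:bounded}
As $N\to\infty$, the types, $\alpha$, $\gamma$, $\mathbf P_x$ and $\mathbf Q_y$ are fixed, $n_x/N\to\bar n_x>0$, and $m_y/N\to\bar m_y>0$.
Each $\mathbf P_x$ and $\mathbf Q_y$ has an everywhere positive density.
The shocks satisfy \eqref{eq:indep} with $\sigma=\sigma_N$ and fixed functions $c$ such that $c(0):=c(0+)=0$.
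Moreover, one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item $\sigma_N=1$;
\item $\sigma_N\to\infty$, and each $c$ satisfies $\sigma_Nc(N^{-1/2})\to0$ and $\lim_{t\downarrow0}c(st)/c(t)=1$ for all $s>0$.
\end{enumerate}
\end{assumption}

Case (a) covers all fixed independent atomless shocks that are bounded above, since the upper bounds can be absorbed in $\alpha$ and $\gamma$.
Case (b) covers, for instance, lognormal losses with $\sigma_N=\log N$.

Define the amount burnt by a passenger facing the price $\tau$ as
\[
w^\alpha_{xy}(\tau)=c^\alpha_{xy}(\tau E_y)\ \text{ in case (a)},\qquad
w^\alpha_{xy}(\tau)=\tau\ \text{ in case (b)}.
\]
With the $E_y$ independent of tastes, and $\alpha_{x0}=w^\alpha_{x0}=0$, passenger demand is
\[
\boldsymbol\mu^\alpha_{xy}(\tau^\alpha)=\bar n_x\Pr\Big(y\in\argmax_{y'\in\Y\cup\{0\}}\big\{\alpha_{xy'}+\varepsilon_{iy'}-w^\alpha_{xy'}(\tau^\alpha_{xy'})\big\}\Big).
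\]
Define $w^\gamma$ and $\boldsymbol\mu^\gamma$ symmetrically.

\begin{definition}\label{def:burn}
A \emph{money-burning equilibrium} is a triple $(\mu,\tau^\alpha,\tau^\gamma)$ of nonnegative real matrices such that, in every segment,
\[
\mu_{xy}=\boldsymbol\mu^\alpha_{xy}(\tau^\alpha)=\boldsymbol\mu^\gamma_{xy}(\tau^\gamma)
\qquad\text{and}\qquad
\min\{\tau^\alpha_{xy},\tau^\gamma_{xy}\}=0.
\]
\end{definition}

In case (b), this is exactly the aggregate stable matching with money burning of GHJ (their Definition 3).
In case (a), the conditions are the same, but the amount burnt is random.

\begin{theorem}\label{thm:burn}
Under Assumption \ref{ass:bounded}, there is a unique money-burning equilibrium $(\mu,\tau^\alpha,\tau^\gamma)$.
Almost surely, for every sequence of stable matchings $M_N$ and every segment $xy$:
\begin{enumerate}
\item $\mu^{M_N}_{xy}/N\to\mu_{xy}>0$;
\item the empirical distribution of passenger losses in $xy$ matches converges weakly to the law of $w^\alpha_{xy}(\tau^\alpha_{xy})$ conditional on choosing $y$, and likewise for taxis.
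\end{enumerate}
\end{theorem}

In each segment, the losses of at least one side thus vanish.
In case (b), almost every $xy$ match has losses close to $(\tau^\alpha_{xy},\tau^\gamma_{xy})$, the GHJ waiting times.

\section{Conclusion}
\label{sec:conclusion}

With Gumbel tastes, case (b) of Theorem \ref{thm:burn} shows that classical stable matchings converge to the Leontief matching function
\[
\mu_{xy}=\min\{\mu_{x0}e^{\alpha_{xy}},\ \mu_{0y}e^{\gamma_{xy}}\}.
\]
The multiplicative and Leontief forms therefore rest on the same solution concept, and differ through the distribution of unobserved heterogeneity.
This matters for identification.
In the Leontief case, $\alpha_{xy}=\log(\mu_{xy}/\mu_{x0})$ in any market where passengers burn nothing in segment $xy$, and symmetrically for $\gamma_{xy}$.
Two markets in which opposite sides burn thus reveal both utilities, so stability alone does not limit identification to their sum.
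Extending the aggregation theorem to a continuum of observable types and to many-to-one markets remains open.

\section*{References}
{\small
Aguiar, V. H., and D. Hong (2026): ``The Attention Cost of Stable Matching,'' arXiv:2609.09693.

Arnosti, N. (2022): ``A Continuum Model of Stable Matching with Finite Capacities,'' arXiv:2205.12881.

Ashlagi, I., M. Braverman, and G. Zhao (2023): ``Welfare Distribution in Two-sided Random Matching Markets,'' arXiv:2302.08599.

Ashlagi, I., Y. Kanoria, and J. Leshno (2017): ``Unbalanced Random Matching Markets: The Stark Effect of Competition,'' \emph{Journal of Political Economy}, 125, 69--98.

Azevedo, E., and J. Leshno (2016): ``A Supply and Demand Framework for Two-Sided Matching Markets,'' \emph{Journal of Political Economy}, 124, 1235--1268.

Choo, E., and A. Siow (2006): ``Who Marries Whom and Why,'' \emph{Journal of Political Economy}, 114, 175--201.

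Dagsvik, J. K. (2000): ``Aggregation in Matching Markets,'' \emph{International Economic Review}, 41, 27--57.

Echenique, F., J. Root, and F. Sandomirskiy (2024): ``Stable Matching as Transport: a Welfarist Perspective on Market Design,'' arXiv:2402.13378.

Gale, D., and L. S. Shapley (1962): ``College Admissions and the Stability of Marriage,'' \emph{American Mathematical Monthly}, 69, 9--15.

Galichon, A., Y.-W. Hsieh, and A. Jacquet (2026): ``Aggregate Stable Matching with Money Burning,'' arXiv preprint.

Galichon, A., S. Kominers, and S. Weber (2019): ``Costly Concessions: An Empirical Framework for Matching with Imperfectly Transferable Utility,'' \emph{Journal of Political Economy}, 127, 2875--2925.

Galichon, A., and B. Salani\'e (2022): ``Cupid's Invisible Hand: Social Surplus and Identification in Matching Models,'' \emph{Review of Economic Studies}, 89, 2600--2629.

Hoffman, C., A. Levy, and E. Mossel (2023): ``Stable Matchings with Correlated Preferences,'' arXiv:2312.14813.

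Irving, R. W., and P. Leather (1986): ``The Complexity of Counting Stable Marriages,'' \emph{SIAM Journal on Computing}, 15, 655--667.

Knuth, D. E. (1976): \emph{Mariages stables}. Presses de l'Universit\'e de Montr\'eal.

Last, G., and M. Penrose (2017): \emph{Lectures on the Poisson Process}. Cambridge University Press.

Lee, S. (2017): ``Incentive Compatibility of Large Centralized Matching Markets,'' \emph{Review of Economic Studies}, 84, 444--463.

Menzel, K. (2015): ``Large Matching Markets as Two-Sided Demand Systems,'' \emph{Econometrica}, 83, 897--941.

P\k{e}ski, M. (2017): ``Large Roommate Problem with Non-Transferable Random Utility,'' \emph{Journal of Economic Theory}, 168, 432--471.

Pittel, B. (1989): ``The Average Number of Stable Matchings,'' \emph{SIAM Journal on Discrete Mathematics}, 2, 530--549.

Schwartz, J., and K. Song (2021): ``The Law of Large Numbers for Large Stable Matchings,'' arXiv:2101.00399.
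\par}

\appendix

\section{Poisson Demand}

We use the Mecke formula (Last and Penrose 2017, Theorem 4.4).
If $\Pi$ is a Poisson process with finite atomless intensity $\nu$ and $f\ge0$ is measurable, then
\[
\E\sum_{\substack{e_1,\dots,e_k\in\Pi\\ \text{distinct}}}f(e_1,\dots,e_k,\Pi)
=\int\E f\big(e_1,\dots,e_k,\Pi\cup\{e_1,\dots,e_k\}\big)\,d\nu^{\otimes k}.
\]
With $k=1$, it shows that $\Phi(G)G\,dR$ is the expected measure of the offers chosen by passengers.
In particular, the expected number of type-$x$ passengers who take an offer is
\[
T^\alpha_x(G):=\int_{\Z_x}\Phi(G)G\,dR=n_x\,\E\big[1-e^{-\Lambda_i^G(0)}\big].
\]
Let $T^\alpha=\sum_xT^\alpha_x$, and define $T^\gamma_y(F)$ and $T^\gamma(F)$ symmetrically.
From now on, integrals with no stated measure are with respect to $R$.
The following lemma also holds for $\Psi$ and $T^\gamma$.

\begin{lemma}\label{lem:demand}
Let $0\le G\le G'$ be bounded measurable functions on $\Z$.
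\begin{enumerate}
\item $\Phi(G')\le\Phi(G)$ and $T^\alpha_x(G)\le T^\alpha_x(G')$. If $T^\alpha(G)=T^\alpha(G')$, then $\Phi(G)=\Phi(G')$.
\item $\|\Phi(G)-\Phi(G')\|\le\int\Phi(G')(G'-G)$.
\item $\int\min\{W,\Phi(G)\}\,G\le KW\big(1+\log^+(N/W)\big)$ for every $W>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The difference $\Lambda_i^{G'}(u)-\Lambda_i^G(u)$ is nonnegative and nonincreasing in $u$.
If the totals are equal, it vanishes almost surely at $u=0$, hence for all $u\ge0$.

(ii) Obtain the offers under $G'$ by adding independent offers of intensity $(G'-G)\,dR$ to those under $G$.
A passenger's payoff changes only if an added offer is chosen.
By the Mecke formula, the right-hand side is the expected number of such passengers.

(iii) In segment $xy$, let $\ell(a)$ be the $G\,dR$-mass of the offers whose passenger shock exceeds $a$.
Then $\Phi(G)\le Ne^{-\ell(a)}$.
Since $\ell$ is continuous, it maps $G\,dR$ to Lebesgue measure on an interval.
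The segment therefore contributes at most $\int_0^\infty\min\{W,Ne^{-t}\}\,dt\le W(1+\log^+(N/W))$.
\end{proof}

\section{Proofs}

The letter $C$ denotes a universal constant whose value may change from line to line.
We prove Theorem \ref{thm:count} before Theorem \ref{thm:main}, which relies on it.

\subsection{Proof of Theorem \ref{thm:unique}}

The map $\Phi\circ\Psi$ is increasing, takes values between $0$ and $N$, and is continuous under bounded pointwise convergence.
Iterating it from $0$ and from $N$ gives its least and greatest fixed points $\underline F\le\overline F$.
Let $\overline G=\Psi(\underline F)$ and $\underline G=\Psi(\overline F)$, so that $\underline G\le\overline G$.
Every equilibrium satisfies $T^\alpha(G)=\int FG=T^\gamma(F)$.
Hence
\[
T^\alpha(\overline G)=T^\gamma(\underline F)\le T^\gamma(\overline F)=T^\alpha(\underline G)\le T^\alpha(\overline G).
\]
By Lemma \ref{lem:demand}(i), $\underline F=\Phi(\overline G)=\Phi(\underline G)=\overline F$. \qed

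\subsection{Proof of Theorem \ref{thm:count}}

Throughout this subsection we condition on the tastes.
A \emph{contract} is a triple $(i,j,z)$ with $z\in\Z_{x_iy_j}$.
Let $\nu$ be the measure on contracts that equals $R_{x_iy_j}$ for each pair $ij$.
We view a matching $M$ as a set of contracts that involve distinct agents and give both partners positive net utility.
Its blocking set is
\[
\mathcal B(M)=\{(i,j,z):U_i(z)>u_i,\ V_j(z)>v_j\}.
\]
Given a finite set $\Pi$ of available contracts, $M$ is stable if $M\subset\Pi$ and $\Pi\cap\mathcal B(M)=\emptyset$.
In our market, each pair has exactly one available contract.
We write $\int\cdots\,\nu(dM)$ for the sum over all sets of disjoint pairs, followed by integration over the characteristics of those pairs that both partners find acceptable.

We first count stable matchings in an auxiliary Poisson market.

\begin{lemma}\label{lem:count}
Take any subset of the agents.
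Let $\Pi$ be a Poisson process of contracts among them with intensity $d\nu_f=f_i(z)\,d\nu$, where the functions $0\le f_i\le2$ do not depend on $j$.
Then the expected number of stable matchings, which by the Mecke formula equals
\[
\int e^{-\nu_f(\mathcal B(M))}\,\nu_f(dM),
\]
is at most $\exp(CK\log^3N)$.
\end{lemma}

Almost surely, preferences over $\Pi$ are strict.
Given a stable $M$, call $(i,j,z)\in\Pi$ a \emph{candidate} for $i$ if $V_j(z)>v_j$.
Each matched passenger $i$ looks at the taxi in the candidate that $i$ likes best, and \emph{points} to that taxi's partner in $M$.
If there is no candidate, or if that taxi is unmatched, $i$ points to nobody.
The \emph{cycles} of $M$ are the cycles of this directed graph, including loops.

\begin{claim}\label{cl:compress}
At most $(1+|\Pi|)^k$ stable matchings have $k$ or fewer cycles.
\end{claim}

\begin{proof}
Pick one passenger on each cycle of $M$, and let $S(M)\subset M$ be the set of their contracts.
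It suffices to show that $S(M)=S(M')$ implies $M=M'$.

Let $I=\{i:u_i>u_i'\}$ and $J=\{j:v_j'>v_j\}$.
The $M$-contract of a passenger in $I$ is not in $M'$ and does not block $M'$, so its taxi is in $J$.
Symmetrically, $M'$ matches $J$ into $I$.
Hence both $M$ and $M'$ match $I$ bijectively with $J$.

Take $i\in I$.
The $M'$-contract of $i$ involves a taxi in $J$, so it is a candidate.
The best candidate $(i,j,z)$ either is that contract or satisfies $U_i(z)>u_i'$.
In the second case, stability of $M'$ gives $v_j'\ge V_j(z)>v_j$.
In both cases $j\in J$, so $i$ points to a member of $I$.

If $I$ were nonempty, it would therefore contain a cycle of $M$.
It would then contain a passenger whose contract is in $S(M)\subset M'$, which contradicts $u_i>u_i'$.
Thus $u\le u'$.
By symmetry $u=u'$, and $M=M'$.
\end{proof}

\begin{claim}\label{cl:cycles}
Fix a matching $M$.
Let the available contracts be $M$ together with a Poisson process of intensity $\nu_f$ restricted to the complement of $\mathcal B(M)$.
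Then the expected number of cycles of $M$ is at most $K(1+\log N)^2$.
\end{claim}

\begin{proof}
The pointers of different passengers are independent.
Given the characteristics $z$ of all the candidates for $i$, the taxi in each candidate is uniform among the taxis of the relevant type with $V_j(z)>v_j$.
This holds because neither $f_i(z)$ nor $U_i(z)$ depends on $j$.
For the same reason, the characteristics alone determine which candidate is best.

For each $x$, order the taxis of each type by increasing $v_j-B_{xj}$, breaking ties arbitrarily, and let $\operatorname{rk}_x(j)$ be the position of $j$.
If $V_j(z)>v_j$, the same holds for every earlier taxi of that type.
So any given passenger points to the partner of $j$ with probability at most $p_j:=\sum_x1/\operatorname{rk}_x(j)$.
Give that partner the weight $p_j$.
The total weight is at most $P:=K(1+\log N)$.

Now reveal the pointers one at a time.
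Suppose that $s$ of them remain hidden.
For each passenger $i$ whose pointer is hidden, consider the set of passengers whose path of revealed pointers ends at $i$, including $i$.
These $s$ sets are disjoint, so one of them has weight at most $P/s$.
Reveal the pointer of the corresponding $i$.
It closes a cycle only if it falls in that set, which has conditional probability at most $P/s$.
Every cycle is closed at exactly one step, and summing over $s\le N$ proves the claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:count}]
Let $k=\lceil2K(1+\log N)^2\rceil$.
By the Mecke formula, the expected number of stable matchings with at most $k$ cycles is
\[
\int e^{-\nu_f(\mathcal B(M))}\,q(M)\,\nu_f(dM),
\]
where $q(M)$ is the probability of at most $k$ cycles in the experiment of Claim \ref{cl:cycles}.
Markov's inequality gives $q(M)\ge1/2$.
By Claim \ref{cl:compress}, the expected number of all stable matchings is therefore at most $2\E(1+|\Pi|)^k$.
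Finally, $|\Pi|$ is Poisson with mean at most $N^2/2$, and $t^k\le(kN^2)^ke^{t/N^2}$ for $t\ge0$.
Hence $\E(1+|\Pi|)^k\le e^2(kN^2)^k$, and the result follows because $K\le N^2$.
\end{proof}

We return to the actual market.
For a family $h=(h_i)$ of bounded measurable functions on $\Z$, define
\begin{align*}
\omega_M(h)&=\sum_{(i,j,z)\in M}h_i(z),\\
\lambda_M(h)&=\int_{\mathcal B(M)}h\,d\nu=\sum_i\int_{\Z_{x_i}}h_i\,\one\{U_i>u_i\}\,G^M.
\end{align*}
Theorem \ref{thm:count} is the case $h=0$ of the following inequality.

\begin{lemma}\label{lem:exp}
Let $L=CK\log^3N$ with $C$ large enough. If $|h|\le1/2$, then
\[
\E\sum_{M\text{ stable}}\exp\big(\omega_M(h)-\lambda_M(e^h-1)\big)\le e^L.
\]
\end{lemma}

\begin{proof}
Let $p_{ij}$ be the $\nu$-mass of the contracts of pair $ij$ that lie in $\mathcal B(M)$, so that $\sum_{ij}p_{ij}=\lambda_M(1)$.
Let $d(M)$ be the sum of the $p_{ij}$ over the pairs matched by $M$.
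Given the contracts of those pairs, $M$ is stable with probability $\prod_{ij\notin M}(1-p_{ij})\le e^{-\lambda_M(1)+d(M)}$.
The expectation is thus at most
\begin{equation}\label{eq:knuth}
\int\exp\big(\omega_M(h)-\lambda_M(e^h)+d(M)\big)\,\nu(dM).
\end{equation}
Without the term $d(M)$, this would be the integral of Lemma \ref{lem:count} with $f=e^h$.
We absorb that term by removing a few agents.

For each segment $xy$, select a type-$x$ passenger minimizing $u_i-A_{iy}$ and a type-$y$ taxi minimizing $v_j-B_{xj}$.
Remove the selected agents and their partners.
Let $M'$ be the induced matching among the remaining agents, with acceptance functions $F',G'$ and with $\lambda_{M'}$ computed in that smaller market.
Write $F=F^M$ and $G=G^M$.
Wherever $F,G\ge1$, the selected agents are among those counted, so $F'\le F-1$ and $G'\le G-1$.
It follows that
\[
FG-F'G'\ge2\min\{F,G\}-1,
\]
which also holds trivially where $FG=0$.
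At most $\min\{F(z),G(z)\}$ matched pairs have both members willing to accept $z$, so $d(M)\le\int\min\{F,G\}$.
Since $e^h\ge1/2$,
\[
\lambda_M(e^h)-\lambda_{M'}(e^h)\ge\frac12\int(FG-F'G')\ge d(M)-\frac K2.
\]
At most $2K$ contracts were removed, so $\omega_M(h)\le\omega_{M'}(h)+K$.
The integrand in \eqref{eq:knuth} is therefore at most $e^{3K/2}\exp(\omega_{M'}(h)-\lambda_{M'}(e^h))$.

There are at most $N^{4K}$ choices for the removed agents and their pairing.
For each choice, the removed contracts integrate to at most one, and the integral over $M'$ is bounded by Lemma \ref{lem:count} with $f=e^h\le2$.
Summing over these choices proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

By enlarging $C_0$, we may assume that $\Delta\ge1$ and that $N$ exceeds any given universal constant.
Note that $L\le CN$.
Lemma \ref{lem:exp} with $h=-1/2$ and Markov's inequality show that the event
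\[
\Omega=\{\lambda_M(1)\le CN\text{ for every stable }M\}
\]
has probability at least $1-e^{-N}$.
Below, maxima over $M$ range over stable matchings.

\begin{claim}\label{cl:dev}
Let $g=(g_i)$ satisfy $|g|\le s$, where $g$ may depend on the tastes but not on the shocks. For all $t>0$,
\[
\Pr\Big(\Omega,\ \max_M|\omega_M(g)-\lambda_M(g)|>Cs\sqrt{N(L+t)}\Big)\le2e^{-t}.
\]
\end{claim}

\begin{proof}
On $\Omega$ the deviation is at most $CsN$, which settles the case $L+t>N/4$.
Otherwise, let $\beta=\sqrt{(L+t)/N}\le1/2$, and apply Lemma \ref{lem:exp} to $h=\pm\beta g/s$, using $e^h-1\le h+h^2$.
For each sign, with probability at least $1-e^{-t}$, every stable $M$ satisfies
\[
\pm(\beta/s)\big(\omega_M(g)-\lambda_M(g)\big)\le\beta^2\lambda_M(1)+L+t.
\]
On $\Omega$, this is the stated bound.
\end{proof}

\noindent\underline{Part (ii)}.
In each segment, cut the $a$-axis and the $b$-axis each into $N^2$ intervals of equal marginal probability, called \emph{cells}.
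There are at most $N^9$ rectangles whose sides are unions of cells.
For the indicator of a rectangle $\Gamma$, $\omega_M$ equals $\mu^M(\Gamma)$ and $\lambda_M$ equals $\int_\Gamma F^MG^M$.
Apply Claim \ref{cl:dev} to all these indicators with $t=14\log N$.
Any rectangle lies between two of them, the inner one possibly empty, whose $R$-masses differ by at most $4/N^2$.
Since $F^MG^M\le N^2$, this adds at most $4$ to the error.

\medskip

\noindent\underline{Part (i)}.
By symmetry between the two sides, it suffices to treat $F^M$.
We first fix a point $z_0\in\Z_{xy}$ and prove that
\begin{equation}\label{eq:point}
\Pr\Big(\Omega,\ \max_M|F^M(z_0)-\Phi(G^M)(z_0)|>C\sqrt{NL}\Big)\le N^{-10}.
\end{equation}

\emph{Step 1: a representation of the error.}
For a passenger $i$ of type $x$, let $o_i=U_i(z_0)$.
For a deterministic function $G$, define
\[
g_i^G(z)=\one\{0<o_i\le U_i(z)\}\,e^{\Lambda_i^G(U_i(z))-\Lambda_i^G(o_i)},
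\qquad
\phi_i^G=\one\{o_i>0\}\,e^{-\Lambda_i^G(o_i)}.
\]
Set both to zero for passengers of other types.
They take values in $[0,1]$, and $\sum_i\E\phi_i^G=\Phi(G)(z_0)$.
Let
\[
X_M(G)=\omega_M(g^G)-\lambda_M(g^G)-\sum_i\phi_i^G+\Phi(G)(z_0).
\]
Evaluate this at $G=G^M$, and write $\Lambda=\Lambda_i^{G^M}$, which is continuous.
A type-$x$ passenger with $o_i>0$ contributes to $\omega_M(g^G)-\lambda_M(g^G)$ the amount
\[
\one\{u_i\ge o_i\}\,e^{\Lambda(u_i)-\Lambda(o_i)}-\big(e^{\Lambda(\max\{u_i,o_i\})}-1\big)e^{-\Lambda(o_i)}
=e^{-\Lambda(o_i)}-\one\{u_i<o_i\}.
\]
Passengers with $o_i\le0$ contribute nothing, and are not counted in $F^M(z_0)$.
Hence
\begin{equation}\label{eq:rep}
X_M(G^M)=\Phi(G^M)(z_0)-F^M(z_0).
\end{equation}

\emph{Step 2: uniformity in $G$.}
We use a standard chaining argument.
Each of $g_i^G(z)$ and $\phi_i^G$ is an indicator times $\exp(-\int_HG)$, where neither the indicator nor the set $H$ depends on $G$.
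Replacing $G$ by $\tilde G$ therefore changes them by at most $s$ if either $\int|G-\tilde G|\le s$ or $G\le\tilde G\le e^sG$.
On $\Omega$, such a replacement changes $X_M$ by at most $CNs$.

Let $\mathcal G$ be the set of functions with values in $\{0,\dots,N\}$ that, in each segment, depend only on the cell containing $b$ and are nondecreasing in $b$.
Replacing $G^M$ by its supremum on each cell gives a member of $\mathcal G$ within $K/N$ of $G^M$ in $L^1(R)$.
This changes $X_M$ by at most $CK$.

For $G\in\mathcal G$ and $l\ge0$, obtain $G_l$ by rounding each positive value of $G$ down to an integer power of $\exp(2^{-l})$.
Then $G_l$ determines $G_{l-1}$, and $G_{l-1}\le G_l\le\exp(2^{-l})G_{l-1}$.
In each segment, $G_l$ is determined by at most $1+2^l\log N$ upper level sets, each a half-line of cells.
So there are at most $\exp(CK2^l\log^2N)$ distinct functions $G_l$.

Take $t_l=CK2^l\log^2N$ with a larger constant.
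Apply Claim \ref{cl:dev} to $g^{G_0}$ and to the differences $g^{G_l}-g^{G_{l-1}}$.
Apply Hoeffding's inequality to the corresponding sums of the variables $\phi_i$, which are independent across passengers.
By a union bound, outside a subset of $\Omega$ of probability at most $N^{-10}$,
\[
|X_M(G_0)|\le C\sqrt{N(L+t_0)},\qquad
|X_M(G_l)-X_M(G_{l-1})|\le C2^{-l}\sqrt{N(L+t_l)}
\]
on $\Omega$, for all stable $M$, all $G\in\mathcal G$ and all $l\ge1$.
Since $t_l\le C2^lL$ and $X_M(G_l)\to X_M(G)$, summing gives $|X_M(G)|\le C\sqrt{NL}$.
Together with \eqref{eq:rep} and $K\le C\sqrt{NL}$, this proves \eqref{eq:point}.

\emph{Step 3: uniformity in $z_0$.}
In segment $xy$, both $F^M$ and $\Phi(G^M)$ are nondecreasing functions of $a$, with limits $0$ and $n_x$.
Moreover, $\Phi(G)=n_x\Pr(u-A_{iy}<a)$, where $u$ is the payoff from the Poisson offers.
This payoff is either zero or the value of an offer.
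So for every $G\le N$, the Stieltjes measure of $\Phi(G)$ is dominated by the fixed measure
\[
\kappa(\cdot)=n_x\Pr(-A_{iy}\in\cdot)+n_xN\,\E\,R\{z\in\Z_x:U_i(z)-A_{iy}\in\cdot\},
\]
whose mass is at most $2N^3$.
Choose at most $2N^3$ points that cut the line into open intervals of $\kappa$-mass at most one.
The bound \eqref{eq:point} holds at each of these points and, by Fatou's lemma, for the right limit at each of them.
By monotonicity, the error at any other $a$ exceeds the largest of these errors by at most one.
A union bound over points, segments and sides completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:distance}}

Write $F=F^M$ and $G=G^M$.
The argument is deterministic.

\begin{claim}\label{cl:l1}
$\int|F-\Phi(G)|\,G\le r$ and $\int|G-\Psi(F)|\,F\le r$.
\end{claim}

\begin{proof}
In each segment, the set $\Gamma=\{F\le2\Delta\}$ is a rectangle.
If it contains $k\ge1$ matched pairs, then $F\ge k-1$ at the largest of their passenger shocks.
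Hence $\mu^M(\Gamma)\le2\Delta+1$, and Theorem \ref{thm:main}(ii) gives $\int_\Gamma FG\le4\Delta$.
By Theorem \ref{thm:main}(i),
\[
|F-\Phi(G)|\le F\,\one\{F\le2\Delta\}+\min\{\Delta,\Phi(G)\}.
\]
Multiply by $G$, integrate, and apply Lemma \ref{lem:demand}(iii).
The second bound is symmetric.
\end{proof}

Allow $\delta\in[0,1]$ for the moment, so that $F^+=(1+\delta)\Phi(G^+)$ and $G^+=\Psi(F^+)$.
Define
\[
G_1=\min\{G,G^+\},\qquad F_1=\max\{F,F^+\},\qquad F_2=\max\{(1+\delta)F,F^+\}.
\]
Let $\rho=\min\{\Delta,\Psi(F_1)\}$, so that $\int\rho F_1\le r$ by Lemma \ref{lem:demand}(iii).
Since $\Phi$ and $\Psi$ are decreasing,
\begin{equation}\label{eq:env}
\Psi(F_1)\le G_1+\rho,\qquad F_2\le(1+\delta)\big(\Phi(G_1)+|F-\Phi(G)|\big).
\end{equation}
Using \eqref{eq:env}, $F_2\le2F_1$ and Claim \ref{cl:l1}, we obtain
\begin{equation}\label{eq:chain}
\begin{aligned}
\int\Psi(F_1)F_2&\le(1+\delta)T^\alpha(G_1)+4r\le(1+\delta)T^\alpha(G^+)+4r\\
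&=T^\gamma(F^+)+4r\le T^\gamma(F_1)+4r.
\end{aligned}
\end{equation}

\noindent\underline{Part (i)}.
For $\delta=0$, the left-hand side of \eqref{eq:chain} is $T^\gamma(F_1)$.
Hence $T^\alpha(G^*)-T^\alpha(G_1)\le4r$ and $T^\gamma(F_1)-T^\gamma(F^*)\le4r$.
Each difference is a sum of nonnegative terms, one per type, so
\[
T^\alpha_x(G)\ge T^\alpha_x(G_1)\ge T^\alpha_x(G^*)-4r,\qquad
T^\gamma_y(F)\le T^\gamma_y(F_1)\le T^\gamma_y(F^*)+4r.
\]
Exchanging the two sides gives the reverse bounds.
Finally, $|\mu^M(\Z_x)-T^\alpha_x(G)|\le2r$ by Theorem \ref{thm:main}(ii) and Claim \ref{cl:l1}, and likewise for taxis.

\medskip

\noindent\underline{Part (ii)}.
By \eqref{eq:chain}, $\int\Psi(F_1)(F_2-F_1)\le4r$.
Since $F_2-F_1\ge\delta(F_1-F^+)$,
\[
D:=\int\Psi(F_1)(F_1-F^+)\le4r/\delta.
\]
Lemma \ref{lem:demand}(ii) then gives $G\ge\Psi(F_1)-\Delta\ge G^+-D-\Delta$.
Next, by $\Phi(G^+)\le F^+$ and \eqref{eq:env},
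\begin{align*}
\int\Phi(G^+)(G^+-G_1)&\le\int F^+\big(\Psi(F^+)-\Psi(F_1)+\rho\big)\\
&\le T^\gamma(F^+)-T^\gamma(F_1)+D+r\le D+r.
\end{align*}
By Lemma \ref{lem:demand}(ii) again, $F\le\Phi(G_1)+\Delta\le F^++D+r+\Delta$.
This proves the two bounds involving $(F^+,G^+)$, and the other two are symmetric.

\medskip

\noindent\underline{Part (iii)}.
The functions $F^-$, $F^*$ and $F^+$ are the least fixed points of the increasing maps $\Phi\circ((1+\delta)\Psi)\le\Phi\circ\Psi\le(1+\delta)\Phi\circ\Psi$.
Hence $F^-\le F^*\le F^+$, and symmetrically $G^+\le G^*\le G^-$.
By part (ii), $\|F-F^*\|$ and $\|G-G^*\|$ are at most $W$.
Comparing both $FG$ and $F^*G^*$ with $\min\{F,F^*\}\min\{G,G^*\}$ gives
\begin{align*}
|FG-F^*G^*|\le{}&\min\{W,F\}\,G+\min\{W,G\}\,F\\
&+\min\{W,F^*\}\,G^*+\min\{W,G^*\}\,F^*.
\end{align*}
By Claim \ref{cl:l1} and Lemma \ref{lem:demand}(iii), the right-hand side integrates to at most $2r+4KW(1+\log^+(N/W))$.
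Theorem \ref{thm:main}(ii) concludes. \qed

\subsection{Proof of Theorem \ref{thm:burn}}

\begin{proof}[Uniqueness]
This is a gross substitutes argument in the spirit of GHJ.
Take two equilibria, and mark the second with tildes.
Let $\mathcal S$ be the set of segments where $\tau^\alpha-\tau^\gamma>\tilde\tau^\alpha-\tilde\tau^\gamma$.
By one-sidedness, $\tau^\alpha\ge\tilde\tau^\alpha$ and $\tau^\gamma\le\tilde\tau^\gamma$ on $\mathcal S$, and the reverse inequalities hold off $\mathcal S$.
A passenger who chooses a segment in $\mathcal S$ under $\tau^\alpha$ thus also does so under $\tilde\tau^\alpha$, which gives $\sum_{\mathcal S}\mu_{xy}\le\sum_{\mathcal S}\tilde\mu_{xy}$.
The taxi side gives the opposite inequality.

If $xy\in\mathcal S$, then $\tau^\alpha_{xy}>\tilde\tau^\alpha_{xy}$ or $\tau^\gamma_{xy}<\tilde\tau^\gamma_{xy}$.
In the first case, $w^\alpha_{xy}(\tilde\tau^\alpha_{xy})<w^\alpha_{xy}(\tau^\alpha_{xy})$ with positive probability.
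On that event, there is a nonempty open set of tastes for which the passenger chooses $y$ under $\tilde\tau^\alpha$ and stays out under $\tau^\alpha$.
The passenger inequality is then strict, a contradiction.
The second case is symmetric.
Hence $\mathcal S$ is empty, and exchanging the two equilibria shows that they coincide.
\end{proof}

\begin{proof}[Existence and convergence]
By the Borel--Cantelli lemma, the event of Theorem \ref{thm:main} almost surely holds for all large $N$.
Take any stable matchings $M=M_N$, and define $\theta^\alpha$ and $\theta^\gamma$ from $(F^M,G^M)$ by \eqref{eq:theta}.
They take values in $[1/N,\infty]$.
For each side and segment, set $\tau_N=\theta$ in case (a) and $\tau_N=\sigma_Nc(\theta)$ in case (b).
Every subsequence has a further subsequence along which all these numbers converge, to limits $\tau^\alpha_{xy},\tau^\gamma_{xy}\in[0,\infty]$.
We work along such a subsequence.

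\emph{Market clearing.}
The loss \eqref{eq:loss} converges to $w^\alpha_{xy}(\tau^\alpha_{xy})$ for almost every $E_y$.
In case (a), this holds because $c$ is continuous at $0$, has countably many jumps, and is infinite beyond $1$.
In case (b), we may assume that $\theta^\alpha_{xy}$ converges in $[0,\infty]$.
If its limit is zero, then $c(\theta^\alpha_{xy}E_y)/c(\theta^\alpha_{xy})\to1$.
Otherwise both the loss and $\tau_N$ tend to infinity.

Since tastes have a density, the limiting choice problem almost surely has a unique maximizer.
The type chosen among the Poisson offers, and the loss it carries, therefore converge almost surely.
By Theorem \ref{thm:main}(ii) and Claim \ref{cl:l1}, for every rectangle $\Gamma$,
\begin{equation}\label{eq:clear}
\Big|\mu^M(\Gamma)-\int_\Gamma\Phi(G^M)G^M\Big|\le2r=o(N).
\end{equation}
The integral is the expected number of passengers whose chosen Poisson offer lies in $\Gamma$.
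Taking $\Gamma=\Z_{xy}$ and repeating the argument for taxis, we obtain
\[
\mu^M_{xy}/N\to\mu_{xy}:=\boldsymbol\mu^\alpha_{xy}(\tau^\alpha)=\boldsymbol\mu^\gamma_{xy}(\tau^\gamma).
\]

\emph{One-sided burning.}
Suppose that $\theta^\alpha_{xy}\ge N^{-1/2}$, and consider characteristics $z\in\Z_{xy}$ with $\xi\le N^{-1/2}$.
For large $N$, the passenger's loss at $z$ is at most one.
With a probability $p>0$ that does not depend on $N$, a type-$x$ passenger has $A_{iy}-1>0$ and $A_{iy}-1>A_{iy'}$ for all $y'\ne y$.
Since losses are nonnegative, such a passenger prefers $z$ to staying out and to every offer from another type.
The probability of receiving no better offer from type $y$ is $e^{-\xi/\theta^\alpha_{xy}}\ge1/e$.
Hence $F^M(z)\ge pn_x/e-\Delta\ge p'N$ for a constant $p'\in(0,1)$.
Integrating over these $z$ gives $1/\theta^\gamma_{xy}\ge p'\sqrt N$.

In all cases, then, $\min\{\theta^\alpha_{xy},\theta^\gamma_{xy}\}\le N^{-1/2}/p'$.
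By Assumption \ref{ass:bounded}, this implies $\min\{\tau^\alpha_{xy},\tau^\gamma_{xy}\}=0$.

\emph{Identification of the limit.}
In each segment, the side facing a zero price has positive demand, so $\mu_{xy}>0$.
An infinite price would give zero demand, so both prices are finite.
Thus $(\mu,\tau^\alpha,\tau^\gamma)$ is a money-burning equilibrium.
By uniqueness it does not depend on the subsequence, which proves (i).
Applying \eqref{eq:clear} to the rectangles $\{z\in\Z_{xy}:-a\le t\}$, at continuity points $t$ of the limiting law, proves (ii) for passengers.
The argument for taxis is symmetric.
\end{proof}

\end{document}
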